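\documentclass[letterpaper,twocolumn,amsmath,amssymb,prl]{revtex4}

\newcommand{\nsum}[1]{\langle{#1}\rangle}
\newcommand{\ma}[1]{\mathcal{#1}}

\begin{document}

\title{Optimal order parameter closures for coherent populations of globally coupled dynamical systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how accurately a few order parameters can describe a coherent population of globally coupled dynamical systems with parameter diversity. For analytic maps or ODEs and a narrow distribution of half-width $\Delta$, a closure with $m$ vector order parameters is proved to reproduce the mean field equation with an error $O(\Delta^{2m})$, uniformly in time and in the population size. For broad distributions the error is exponentially small in $m$ in every uniformly stable coherent regime. For oscillators with time scale mismatch we prove a matching lower bound, valid for every distribution and for every continuous closure, linear or not. This fixes the number of macroscopic variables that a given accuracy requires. We also find the exact range of couplings in which time scale diversity can produce oscillator death, and we bound the error on the macroscopic bifurcations at strong coupling.
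\end{abstract}

\maketitle

{\it Introduction.} Cell suspensions, chemical oscillators and Josephson arrays are commonly modeled as populations of nonidentical elements that interact through a mean field \cite{classic}. When the coupling dominates the diversity, the elements move coherently, although their collective motion may differ from that of any isolated element. One would like to describe this motion by a few order parameters. Exact reductions exist for elements of special form \cite{ws,oa,exact}, and for sinusoidally coupled phase oscillators they can be adapted to general distributions by fitting Lorentzian mixtures \cite{gast}. For elements of arbitrary form one has to approximate.

De Monte, d'Ovidio and Mosekilde \cite{ddm} derived such an approximation for general maps and ODEs, in terms of the mean field and one shape parameter, and noticed that it can be read as a two-body system. Their derivation rests on a closure assumption and gives no error bound. Higher approximations have since been built from orthogonal polynomials in the dispersed parameter \cite{moon,chiba}. Laing {\it et al.} \cite{laing} replaced the population by a few elements placed at Gauss quadrature nodes and observed very fast numerical convergence. For phase oscillators with Gaussian frequencies of standard deviation $\sigma$, Tokunaga \cite{tokunaga} recently found by power counting, with numerical checks, that $m$ Hermite modes leave an error $O(\sigma^{2m})$. For general elements under strong diffusive coupling, convergence to the averaged vector field has been proved \cite{blended}. To our knowledge, there has been no proof of an all-order error bound for general elements that is uniform in time, and no lower bound showing what any closure can achieve.

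In the present work we obtain both, and find that they are governed by the same number. If $\mu$ is the distribution of the parameter $p$, this number is
\begin{equation}\label{eq:hm}
h_m=\min_{\pi}\int|\pi(p)|^2\,d\mu(p),
\end{equation}
where $\pi$ runs over the monic polynomials of degree $m$. Thus $h_1$ is the variance. We require analytic elements and a bounded parameter range. The population may be finite or infinite, the dependence on $p$ nonlinear, and the mean field chaotic.

The paper has two parts. In the first we bound the error of the Gauss quadrature closure, Eqs.~(\ref{eq:upper}) and (\ref{eq:broad}). In the second we turn to time scale diversity and prove our main result, Eq.~(\ref{eq:main}): no closure of the same dimension has a better order of accuracy. We then examine oscillator death and the non-steady regimes, the two applications considered in Ref.~\cite{ddm}.

{\it Order parameter expansion.} Consider the population
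\begin{equation}\label{eq:pop}
\ma{T}x_j=F(x_j,X,p_j)+u(t),\qquad X=\nsum{x},
\end{equation}
where $x_j\in\mathbb{R}^n$, $F$ is real analytic, and $\ma{T}$ is the time derivative for ODEs or the unit time shift for maps. The common forcing $u$ may vanish. The brackets denote the population average. The distribution $\mu$, which is the empirical one for a finite population, is supported in a compact interval $I$ of half-width $\Delta$. Taking a Chebyshev polynomial in Eq.~(\ref{eq:hm}) gives $h_m\le4(\Delta/2)^{2m}$. We write $|\cdot|$ for Euclidean and operator norms and $\|\cdot\|$ for supremum norms.

In terms of the deviations $\epsilon_j=x_j-X$, which have zero mean, Eq.~(\ref{eq:pop}) becomes
\begin{align}
\ma{T}X&=\Phi+u,\qquad \Phi=\nsum{F(X+\epsilon,X,p)},\label{eq:mean}\\
\ma{T}\epsilon_j&=F(X+\epsilon_j,X,p_j)-\Phi.\label{eq:int}
\end{align}
The internal equation (\ref{eq:int}) is driven by $X$ alone. Once its transients have decayed, the \emph{mean force} $\Phi$ is a functional $\Phi_\mu[X]$ of the history of the mean field. A closure is an approximation of this functional, and we measure its error on $\Phi$. Unlike the distance between two trajectories, this error can stay small forever in a chaotic regime.

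We use the closure of Ref.~\cite{laing}. Let $\pi_l$ be the monic orthogonal polynomials of $\mu$, so that $h_l=\nsum{\pi_l^2}$. The Gauss rule $\mu_m$ is the probability measure with positive weights $w_i$ at the $m$ zeros $q_i\in I$ of $\pi_m$ that has the same moments as $\mu$ up to degree $2m-1$. (If $\mu$ has at most $m$ support points, then $h_m=0$ and we take $\mu_m=\mu$.) Replacing $\mu$ by $\mu_m$ gives a system of $m$ weighted bodies $y_i$. In the order parameters $W_l=\sum_iw_i\pi_l(q_i)y_i$, $0\le l<m$, it reads
\begin{equation}\label{eq:closure}
\begin{split}
\ma{T}W_l&=\sum_{i=1}^m w_i\pi_l(q_i)F(y_i,W_0,q_i)+\delta_{l0}\,u,\\
y_i&=\sum_{l=0}^{m-1}\pi_l(q_i)W_l/h_l .
\end{split}
\end{equation}
Here $W_0$ is the mean field and $W_1$ is the shape parameter of Ref.~\cite{ddm}.

To make coherence precise, fix a continuous path $X(t)$, defined for all times, and the complex domain $D=\{p:\mathrm{dist}(p,I)<\rho\}$. Split
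\[
F(X+\epsilon,X,p)=F_0(t)+A(t)\epsilon+R(\epsilon,p,t),
\]
with $F_0$ and $A$ real and continuous. Suppose that the propagator of $\ma{T}\xi=A\xi$ obeys $|U(t,s)|\le K_0e^{-\kappa(t-s)}$ for $t\ge s$, with $\kappa>0$. Put $\Gamma=K_0/\kappa$ for ODEs and $\Gamma=K_0/(1-e^{-\kappa})$ for maps. Suppose also that $R$ is continuous, is holomorphic in $(\epsilon,p)$ for $|\epsilon|\le r$ and $p\in D$, and satisfies there
\begin{equation}\label{eq:coh}
\begin{gathered}
|R(0,p,t)|\le M,\qquad |\ma{D}_\epsilon R|\le L,\\
4\Gamma L\le1,\qquad 8\Gamma M\le r.
\end{gathered}
\end{equation}

These conditions hold for narrow distributions whenever full synchrony is uniformly transversally stable along a bounded path. Indeed, with $p_0=\nsum{p}$, $F_0=F(X,X,p_0)$ and $A=\ma{D}_xF(X,X,p_0)$, one has $L=O(r+\rho+\Delta)$ and $M=O(\rho+\Delta)$. Choosing first $r$ and then $\rho$ small gives (\ref{eq:coh}) for all $\Delta\le\rho$. They also hold for any $\Delta$ under a sufficiently strong coupling $k(X-x_j)$, with $A=-k$.

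The idea is to solve Eq.~(\ref{eq:int}) for all complex $p\in D$ at once. The distribution then enters only as a linear functional, so that populations of different sizes can be compared in a single space. Let
\[
(Gv)(t)=\int_{-\infty}^tU(t,s)v(s)\,ds
\]
for ODEs and $(Gv)(t)=\sum_{s<t}U(t,s+1)v(s)$ for maps. In both cases $\|Gv\|\le\Gamma\|v\|$. On the continuous functions $\epsilon(t,p)$ that are holomorphic in $p\in D$ and obey $\|\epsilon\|\le r$, define
\[
S_\mu\epsilon=G\big[R(\epsilon)-\nsum{R(\epsilon)}_\mu\big].
\]
By (\ref{eq:coh}), $S_\mu$ has Lipschitz constant at most $2\Gamma L\le1/2$, and $\|S_\mu\epsilon\|\le2\Gamma M+\|\epsilon\|/2\le r$. It therefore has a unique fixed point $\epsilon_\mu$, which is real for real $p$ and satisfies
\[
\|\epsilon_\mu\|\le4\Gamma M\le r/2,\qquad \|R(\epsilon_\mu)\|\le2M.
\]
Since $G$ commutes with averaging, $\nsum{\epsilon_\mu}_\mu=0$. Hence $\epsilon_j=\epsilon_\mu(t,p_j)$ solves Eq.~(\ref{eq:int}), with $\Phi_\mu=F_0+\nsum{R(\epsilon_\mu)}_\mu$.

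This solution is attracting. For another zero-mean solution put $e(t)=\sup_j|\epsilon_j(t)-\epsilon_\mu(t,p_j)|$. As long as $e\le r/2$, variation of constants and Gronwall's inequality give $e(t)\le K_0e(0)\vartheta^t$, where $\vartheta=\exp(2K_0L-\kappa)$ for ODEs and $\vartheta=\exp(-\kappa)+2K_0L$ for maps. In both cases $\vartheta<1$, so the estimate holds for all $t\ge0$ if $e(0)<r/(2K_0)$.

Now let $\nu$ be a second distribution on $I$. Let $\eta$ be the supremum of $|\nsum{\varphi}_\mu-\nsum{\varphi}_\nu|$ over the holomorphic functions with $|\varphi|\le1$ on $D$. Projecting on unit vectors shows that $\eta$ is the same for scalar and vector functions. We have $\|S_\mu\epsilon_\mu-S_\nu\epsilon_\mu\|\le2\Gamma M\eta$, so the contraction property gives $\|\epsilon_\mu-\epsilon_\nu\|\le4\Gamma M\eta$. It follows that
\[
\|\Phi_\mu-\Phi_\nu\|\le2M\eta+4L\Gamma M\eta\le3M\eta .
\]
For $\nu=\mu_m$ we use Markov's remainder formula \cite{gautschi}: for real $\varphi\in C^{2m}(I)$, the difference $\nsum{\varphi}_\mu-\nsum{\varphi}_{\mu_m}$ equals $h_m\varphi^{(2m)}(p')/(2m)!$ at some $p'\in I$. For complex $\varphi$ we multiply by a phase that makes the difference real and take the real part. Cauchy's estimate then gives $\eta\le h_m\rho^{-2m}$. We have proved that, \emph{under conditions (\ref{eq:coh}), for every $m\ge1$ and every population size,}
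\begin{equation}\label{eq:upper}
\|\Phi_\mu[X]-\Phi_{\mu_m}[X]\|\le\frac{3Mh_m}{\rho^{2m}}\le12M\Big(\frac{\Delta}{2\rho}\Big)^{2m}.
\end{equation}
The mean field of the population is thus, for all times, an exact mean field of Eq.~(\ref{eq:closure}) with the forcing changed by at most this amount, and conversely.

The case $m=2$ uses the same variables as Ref.~\cite{ddm}. With $\delta=p-p_0$ and $\sigma^2=\nsum{\delta^2}$, its error is bounded by a multiple of
\[
h_2=\nsum{\delta^4}-\sigma^4-\nsum{\delta^3}^2/\sigma^2,
\]
which is of fourth order even for skewed distributions. The error of the closure of Ref.~\cite{ddm} is in general of second order. For instance, take $F=x^2+p+k(X-x)$ with $p_0=0$ and $X\equiv0$. That closure gives $\Phi=0$, because the mixed derivative $\ma{D}_{x,p}F$ vanishes, whereas $\Phi_\mu=\nsum{\epsilon^2}=\sigma^2/k^2+O(\Delta^3)$.

The smallness conditions (\ref{eq:coh}) can be replaced by linear stability alone, at the price of explicit constants. Let $X$ be bounded. Let $\epsilon^*(t,p)$, $p\in I$, be a real bounded zero-mean solution of Eq.~(\ref{eq:int}) with mean force $\Phi^*$, continuous in $p$ uniformly in $t$. Put $A_p=\ma{D}_xF(X+\epsilon^*,X,p)$. Suppose that $\ma{T}\xi=A_p\xi$ is exponentially stable, uniformly in the initial time, for each $p\in I$. Suppose the same of $\ma{T}\xi=A_p\xi-\nsum{A_p\xi}$ on the continuous zero-mean functions on $I$. We claim that \emph{there are $C$ and $\theta<1$ such that, for all large $m$, the internal equation for $\mu_m$ has a bounded solution whose mean force obeys}
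\begin{equation}\label{eq:broad}
\|\Phi_{\mu_m}-\Phi^*\|\le C\theta^m .
\end{equation}

To see this, let $\ma{E}$ be the space of bounded continuous $\mathbb{C}^n$-valued functions of time, and let $\ma{E}^1=\{\xi\in\ma{E}:\ma{T}\xi\in\ma{E}\}$ with the graph norm. Consider $\ma{T}\epsilon=F(X+\epsilon,X,p)-\phi$ with $\phi\in\ma{E}$ given. Its linearization $\ma{T}-A_p:\ma{E}^1\to\ma{E}$ is invertible, so the implicit function theorem gives a holomorphic solution $\epsilon(p,\phi)$ near each $(p,\Phi^*)$, $p\in I$. By local uniqueness and compactness, these solutions join into a bounded holomorphic one, defined for $p$ in a complex neighborhood of $I$ and $\phi$ in a ball around $\Phi^*$.

Set $Y_\nu(\phi)=\nsum{\epsilon(p,\phi)}_\nu\in\ma{E}^1$. Averaging the equation shows that each zero of $Y_\nu$ is the mean force of a solution of Eq.~(\ref{eq:int}) for $\nu$, and we have $Y_\mu(\Phi^*)=0$. The equation $Y_\mu'(\Phi^*)\psi=y$ means $\ma{T}\xi=A_p\xi-\psi$ with $\nsum{\xi}=y$. Writing $\xi=y+\xi_0$, it is equivalent to
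\begin{gather*}
\ma{T}\xi_0=A_p\xi_0-\nsum{A_p\xi_0}+(A_p-\nsum{A_p})y,\\
\nsum{\xi_0}=0,\qquad \psi=\nsum{A_p\xi}-\ma{T}y .
\end{gather*}
By the second stability assumption this has exactly one bounded solution, so $Y_\mu'(\Phi^*)$ is invertible.

By Bernstein's theorem \cite{trefethen}, a function that is holomorphic and bounded by $1$ in a given neighborhood of $I$ is approximated on $I$ by a polynomial of degree $2m-1$ to within $C\theta^m$, where $C$ and $\theta<1$ depend only on the neighborhood. Since $\mu$ and $\mu_m$ agree on such polynomials, $Y_{\mu_m}-Y_\mu=O(\theta^m)$ on the ball. Cauchy's estimate gives the same for the derivatives on a smaller ball. For large $m$, the map $\phi\mapsto\phi-Y_\mu'(\Phi^*)^{-1}Y_{\mu_m}(\phi)$ is therefore a contraction of a fixed small ball, with constant $1/2$. It preserves real functions and moves $\Phi^*$ by $O(\theta^m)$. Its fixed point proves Eq.~(\ref{eq:broad}).

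{\it Populations with time scale diversity.} We now ask whether other order parameters, perhaps nonlinear ones, could do better. Consider, as in Ref.~\cite{ddm},
\begin{equation}\label{eq:ts}
\dot x_j=\tau_j\,g(x_j)+k(X-x_j)+u(t),
\end{equation}
with positive time scales $\tau_j\in I$, the largest being $\tau_+=\max I$. Let $g(0)=0$, and let $\lambda_l=a_l+ib_l$ be the eigenvalues of $J=\ma{D}g(0)$. In this section we assume that $J$ is diagonalizable with all $a_l\ne0$, that $g$ is holomorphic with $|\ma{D}g|\le L_0$ on the complex ball $|x|\le3r_0$, and that $k\ge8L_0\tau_+$. We call a path admissible if it is Lipschitz and $0<\|X\|\le r_0$. Each such path is produced by a bounded forcing, namely $u=\dot X-\Phi_\mu[X]$.

A \emph{closure with $d$ auxiliary variables} is any rule that assigns to each admissible path a predicted mean force $\Psi[X](t)$ and a vector $W[X]\in\mathbb{R}^d$, the auxiliary state at $t=0$. We require only that $W$ be continuous in $X$, and that the prediction for $t\ge0$ be determined by $W[X]$ and by the path at $t\ge0$. This includes every system of $d$ differential equations driven by $X$ whose state depends continuously on the driving. The best relative accuracy attainable with $d$ such variables is
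\[
E_d=\inf_{\rm closures}\ \sup_X\frac{\|\Psi[X]-\Phi_\mu[X]\|}{k\,\|X\|}.
\]
We show that, \emph{for every distribution $\mu$, every $m\ge1$ and $n(m-1)\le d<nm$,}
\begin{equation}\label{eq:main}
c_0\,h_m\Big(\frac{c}{k}\Big)^{2m}\le E_d\le h_m\Big(\frac{8L_0}{k}\Big)^{2m},
\end{equation}
\emph{where $c=\min_la_l^2/(27|\lambda_l|)$ and $c_0>0$ depends only on $J$. The closure (\ref{eq:closure}) satisfies the upper bound.}

For the upper bound take $F_0=0$, $A=-k$, $R=\tau g(X+\epsilon)$, $r=2r_0$ and $\rho=k/(8L_0)$. Then $|\tau|\le k/(4L_0)$ on $D$, and (\ref{eq:coh}) holds with $\Gamma=1/k$, $L=k/4$ and $M=k\|X\|/4$. Equation~(\ref{eq:upper}) gives the bound. The $n(m-1)$ auxiliary variables $W_1,\dots,W_{m-1}$ are continuous in $X$, because the fixed point of a uniform contraction is.

For the lower bound we construct an $nm$-dimensional space of past histories, each of which leaves a trace of the stated size in the future mean force. This amounts to estimating a Hankel operator, as in linear model reduction \cite{hankel}. We then apply the Borsuk--Ulam theorem, as in the theory of nonlinear widths \cite{dhm}.

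First replace $g(x)$ by $Jx$, and look at the component along an eigenvector with eigenvalue $\lambda=a+ib$. Let $Q$ be the orthogonal projection of $L^2(\mu)$ on the zero-mean functions, let $\Theta=Q\tau Q$ on that subspace, and let $\delta=\tau-\nsum{\tau}$. The internal equation becomes
\[
\dot\epsilon=(\lambda\Theta-k)\epsilon+\lambda\delta X .
\]
If $X$ vanishes for $t\ge0$, the mean force at these times is $\phi=\lambda\nsum{\delta\epsilon}$. Let $\tilde\mu$ be the spectral measure of the self-adjoint operator $\Theta$ at the vector $\delta$. It is supported in $I$, and
\begin{equation}\label{eq:resp}
\phi(t)=\lambda^2\!\int e^{-zt}\hat X(z)\,d\tilde\mu(s),\qquad z=k-\lambda s,
\end{equation}
where $\hat X(z)=\int_0^\infty e^{-zt}X(-t)\,dt$. If $\Pi$ is a complex monic polynomial of degree $m-1$, then $\Pi(\Theta)\delta$ is a monic polynomial of degree $m$ in $\tau$. Equation~(\ref{eq:hm}) therefore gives
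\begin{equation}\label{eq:key}
\int|\Pi|^2d\tilde\mu=\nsum{|\Pi(\Theta)\delta|^2}\ge h_m .
\end{equation}

For complex $\lambda$ the integrand in Eq.~(\ref{eq:resp}) oscillates, and the histories must be chosen so as to avoid cancellations. Put $s_*=2k/a$ and $z_*=k-\lambda s_*$, so that $\mathrm{Re}\,z_*=-k$, and let $\zeta=k/(z-z_*)$. For $i\ge1$, $\zeta^i$ is the Laplace transform of $k(kt)^{i-1}e^{z_*t}/(i-1)!$, which has $L^1$ norm $1$ and supremum at most $k$. To a nonzero polynomial $P(\zeta)=\sum_{i=0}^{m-1}P_i\zeta^i$ we associate the path that vanishes at positive times and has
\begin{equation}\label{eq:test}
X(-t)=\sum_{i=0}^{m-1}P_i\frac{(kt)^{i+1}}{(i+1)!}\,e^{z_*t},\qquad t\ge0.
\end{equation}
It is Lipschitz, with $\hat X=\zeta^2P(\zeta)/k$ and $\|X\|\le|P|_1\equiv\sum_i|P_i|$.

On the segment $z=k-\lambda s$, $s\in I$, we have
\[
v\equiv1/\zeta=\lambda(s_*-s)/k,\qquad |v|\le Z\equiv3|\lambda|/|a| .
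\]
Since $|s_*|>\tau_+$, the phase of $\zeta$ is constant there, and $\bar\zeta=(\lambda/\bar\lambda)\zeta$. Let $\psi(t)$ have Laplace transform $\sum_i\bar P_i(\lambda/\bar\lambda)^i\zeta^{i+1}$. Its $L^1$ norm is at most $|P|_1$, and on the segment its transform equals $\zeta\overline{P(\zeta)}$. Equation~(\ref{eq:resp}) gives
\[
\int_0^\infty\psi\phi\,dt=\frac{\lambda^2}{k}\int\zeta^3|P(\zeta)|^2d\tilde\mu .
\]
The last integrand has constant phase, so
\begin{equation}\label{eq:pair}
|P|_1\sup_{t\ge0}|\phi|\ge\frac{|\lambda|^2}{kZ^3}\int|P(\zeta)|^2d\tilde\mu .
\end{equation}

Next factor $P=P_*\prod_{i=1}^{m-1}(\alpha_i\zeta+\beta_i)$ with $|\alpha_i|+|\beta_i|=1$, allowing $\alpha_i=0$. The norm $|\cdot|_1$ is submultiplicative, so $|P_*|\ge|P|_1$. Each factor has the form $\zeta(\alpha+\beta v)$. Put $\gamma=1/(1+2Z)$. If $|\beta|\ge\gamma$, then $|\alpha+\beta v|\ge\gamma|v+\alpha/\beta|$. Otherwise
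\[
|\alpha+\beta v|\ge1-\gamma-\gamma Z=\gamma Z\ge\gamma|v| .
\]
Now $v$ is affine in $s$ with slope $-\lambda/k$, and $\gamma|\zeta|\ge1/(3Z^2)$. In both cases there is thus a complex $s_i$ such that, on $I$,
\[
|\alpha_i\zeta+\beta_i|\ge\frac{c_\lambda}{k}|s-s_i|,\qquad c_\lambda=\frac{|\lambda|}{3Z^2}=\frac{a^2}{27|\lambda|}.
\]
By Eq.~(\ref{eq:key}), the integral in Eq.~(\ref{eq:pair}) is at least $|P|_1^2(c_\lambda/k)^{2m-2}h_m$. Since $|\lambda|^2/Z^3\ge c_\lambda^2$, we obtain
\[
\sup_{t\ge0}|\phi|\ge k\,h_m(c_\lambda/k)^{2m}\|X\| .
\]

Take one path (\ref{eq:test}) along each vector of an eigenbasis $B$ of $J$, chosen to be closed under conjugation. The sums of these paths form a complex space of dimension $nm$ that is invariant under conjugation. Its real elements form a real space $\ma{V}$ of dimension $nm$. With $c_0=1/(\sqrt n\,|B|\,|B^{-1}|)$, the linearized mean force obeys
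\begin{equation}\label{eq:trace}
\sup_{t\ge0}|\Phi^{\rm lin}[X]|\ge c_0k\,h_m(c/k)^{2m}\|X\|,\quad X\in\ma{V}.
\end{equation}
Moreover $\Phi_\mu[X]=\Phi^{\rm lin}[X]+O(\|X\|^2)$. Indeed, $\|\epsilon_\mu\|\le4\Gamma M=\|X\|$, so the contractions $S_\mu$ for $g$ and for $Jx$ differ by $O(\|X\|^2)$ at $\epsilon_\mu$. The same then holds for their fixed points and mean forces.

Finally, take any closure with $d<nm$ and a small $r_1>0$. The Borsuk--Ulam theorem states that a continuous map from the sphere of an $nm$-dimensional space to $\mathbb{R}^d$ takes the same value at two antipodal points. Hence $W[X]=W[-X]$ for some $X\in\ma{V}$ with $\|X\|=r_1$. Both paths vanish for $t\ge0$, so the closure predicts the same future for them. Their true mean forces differ by $2\Phi^{\rm lin}[X]+O(r_1^2)$, and one of the two predictions is wrong by at least half of this. Dividing by $kr_1$, using Eq.~(\ref{eq:trace}) and letting $r_1\to0$ completes the proof of Eq.~(\ref{eq:main}).

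The order of accuracy therefore rises in steps. Each additional $n$ variables gain two powers of $\Delta/k$, and fewer than $n$ gain none. For a uniform distribution $h_m=\Delta^{2m}\prod_{i=1}^mi^2/(4i^2-1)$, which lies between $(\Delta/2)^{2m}$ and $(\pi/2)(\Delta/2)^{2m}$. The number of variables that is necessary and sufficient for a small relative error $E$ is then
\[
\frac{n\ln(1/E)}{2\ln(k/\Delta)+O(1)}+O(n),
\]
with constants that depend only on $g$. For $N$ distinct time scales $h_{N-1}>0$, so no closure with fewer than $nN$ variables in total describes the driven population exactly.

{\it Oscillator death.} Diversity and coupling can stabilize an equilibrium that repels each isolated element \cite{death}, and this has been observed in networks of slow and fast systems \cite{gupta}. From their reduced system, the authors of Ref.~\cite{ddm} concluded that time scale diversity can always do so if the repelling eigenvalues have $|b_l|>a_l$. The question involves broad distributions, and we answer it for the full system.

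Set $u=0$ in Eq.~(\ref{eq:ts}). We now assume only that $k>0$ and that $J$ is invertible with some $a_l>0$. By death we mean that all eigenvalues of the population at the origin have negative real part. We consider finite populations in which at least two elements share the largest time scale $\tau_+$. Any finite population becomes one of these, with the same $\mu$, when each element is duplicated. We show that \emph{some such population undergoes death if and only if}
\begin{equation}\label{eq:death}
\max_l a_l<\frac{k}{\tau_+}<\min_{a_l>0}\frac{|\lambda_l|^2}{a_l}.
\end{equation}

Triangularizing $J$ shows that the spectrum is the union of the spectra of $\lambda_l\hat\tau-kQ$, where $\hat\tau=\mathrm{diag}(\tau_j)$ and $Q$ now projects $\mathbb{C}^N$ on the zero-mean vectors. The difference of two fastest elements has eigenvalue $\lambda_l\tau_+-k$, so the first inequality is necessary.

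For the second, let $a>0$ and suppose that $(\lambda\hat\tau-kQ)x=i\omega x$ with $\omega$ real and $|x|=1$. Put $\bar\tau=x^*\hat\tau x>0$. The scalar product with $x$ gives $\omega=b\bar\tau$ and $a\bar\tau=k|Qx|^2$. Consequently
\begin{align*}
ka\bar\tau&=|kQx|^2=|(\lambda\hat\tau-i\omega)x|^2\\
&=|\lambda|^2|\hat\tau x|^2-b^2\bar\tau^2\le|\lambda|^2\tau_+\bar\tau .
\end{align*}
No eigenvalue can thus lie on the imaginary axis for $k>k_c=\tau_+|\lambda|^2/a$. As $k\to\infty$, perturbation of the simple zero eigenvalue of $Q$ gives an eigenvalue that tends to $\lambda\nsum{\tau}$, in the right half-plane. By continuity there is an eigenvalue with positive real part for all $k>k_c$, and one with nonnegative real part at $k_c$.

Conversely, assume Eq.~(\ref{eq:death}) and rescale time so that $\tau_+=1$. Give a fraction $q$ of the elements the time scale $1$ and the others the time scale $\tau_-$. At $\tau_-=0$ the differences within the two groups have eigenvalues $\lambda-k$ and $-k$, which are stable. The eigenvalues of the group averages solve
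\[
\Lambda^2+(k-\lambda)\Lambda-qk\lambda=0 .
\]
One root is $\lambda-k+O(q)$, and the other has
\[
\mathrm{Re}\,\Lambda=qk\,\frac{ka-|\lambda|^2}{|k-\lambda|^2}+O(q^2).
\]
For a small rational $q>0$ both are stable for every $\lambda_l$. Stability persists for small $\tau_->0$, and we choose $N$ so that $qN$ is an integer greater than one. This proves the claim.

In this construction the slow group acts as the low-pass filter used to control steady states \cite{filter}. The necessity part shows that no distribution of time scales does better. If the only repelling eigenvalues are one complex pair, the window (\ref{eq:death}) is open for every $b\ne0$, so $|b|>a$ is not needed. If the eigenvalues are $1\pm2i$ and $10\pm20i$, the window is empty, so that condition is not sufficient either.

{\it Non-steady coherent regimes.} To compare bifurcations we need derivatives of the macroscopic vector field. Consider the unforced ODEs
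\[
\dot x_j=f(x_j,p_j)+k(X-x_j)
\]
and a compact set $\Omega\subset\mathbb{R}^n$. Let $f$ be holomorphic with $|f|\le M$ for $p\in D$ and for complex $x$ within distance $3r$ of $\Omega$. We show that for each integer $\ell\ge1$ there is a constant $C_\ell$, depending only on $\ell$, $n$ and $r$, with the following property.

\emph{If $k\ge C_\ell M$, then for each $\mu$ there is a $C^\ell$ manifold $\epsilon_j=H_\mu(X,p_j)$ on which $\dot X=V_\mu(X)$ exactly. As long as $X\in\Omega$, it is invariant and attracts at rate $k/2$ all states with $\sup_j|\epsilon_j|\le r$. Moreover, for every $m$,}
\begin{equation}\label{eq:field}
\|V_\mu-V_{\mu_m}\|_{C^\ell}\le C_\ell M\,h_m\,\rho^{-2m}.
\end{equation}
The existence of such manifolds is classical, and we follow the usual construction \cite{manifold}. Carrying it out on holomorphic functions of $p$ gives the estimate (\ref{eq:field}).

Rescale time so that $M=1$, and let $C$ denote constants that depend only on $\ell,n,r$. Let $\ma{B}$ be the space of bounded holomorphic maps $D\to\mathbb{C}^n$ that are real for real $p$. Take a smooth cutoff $\chi$, equal to $1$ near $\Omega$ and supported within distance $r$ of it, with $\|\chi\|_{C^{\ell+1}}\le C$. For $H:\mathbb{R}^n\to\ma{B}$ with $\|H\|_{C^{\ell+1}}\le r$ put
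\[
f_H=\chi(X)f(X+H(X,p),p),\qquad V=\nsum{f_H}_\mu .
\]
Cauchy's estimates give $\|f_H\|_{C^{\ell+1}}\le C$ and $\|f_H-f_{H'}\|_{C^\ell}\le C\|H-H'\|_{C^\ell}$. The derivatives of orders $1$ to $\ell+1$ of the flow $\varphi_t$ of $V$ are then bounded by $Ce^{C|t|}$. For $k\ge C_\ell$, with $C_\ell$ large enough, the operator
\[
(k+V\!\cdot\!\nabla)^{-1}v=\int_0^\infty e^{-kt}\,v\circ\varphi_{-t}\,dt
\]
therefore has norm at most $C/k$ on $C^\ell$ and on $C^{\ell+1}$. Hence
\[
\ma{S}_\mu H=(k+V\!\cdot\!\nabla)^{-1}(f_H-V)
\]
lies in the same ball as $H$ and has zero $\mu$-mean. For a second pair $(\nu,H')$, with $V'=\nsum{f_{H'}}_\nu$, we have
\begin{multline*}
(k+V\!\cdot\!\nabla)(\ma{S}_\mu H-\ma{S}_\nu H')=f_H-f_{H'}\\
-(V-V')-(V-V')\!\cdot\!\nabla\ma{S}_\nu H' .
\end{multline*}
Since $\|V-V'\|_{C^\ell}\le C(\|H-H'\|_{C^\ell}+\eta)$, it follows that
\[
\|\ma{S}_\mu H-\ma{S}_\nu H'\|_{C^\ell}\le\frac{C}{k}\big(\|H-H'\|_{C^\ell}+\eta\big),
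\]
and we may assume $C/k\le1/2$.

Taking $\nu=\mu$, the iterates of $H=0$ converge in $C^\ell$. The limit $H_\mu$, with its field $V_\mu$, solves $V\!\cdot\!\nabla H=f_H-V-kH$, which is the invariance condition near $\Omega$. Taking $\nu=\mu_m$ and comparing the two sequences of iterates gives $\|H_\mu-H_{\mu_m}\|_{C^\ell}\le\eta$. Thus $\|V_\mu-V_{\mu_m}\|_{C^\ell}\le C\eta$, which is Eq.~(\ref{eq:field}).

It remains to prove attraction. While $X\in\Omega$, the set $\sup_j|\epsilon_j|\le r$ is forward invariant if $kr>2$. The distances $e_j=\epsilon_j-H_j$, where $H_j=H_\mu(X,p_j)$, obey
\begin{multline*}
\dot e_j+ke_j=f(X+\epsilon_j,p_j)-f(X+H_j,p_j)\\
-(1+\ma{D}_XH_j)(\dot X-V_\mu).
\end{multline*}
Here $\dot X-V_\mu$ is the average of the difference on the first line, so the right-hand side is at most $C\sup_j|e_j|$. Hence $\sup_j|e_j|$ decays at a rate of at least $k-C\ge k/2$, as claimed.

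A control parameter on which $f$ depends analytically can be appended to $x$ as a constant variable. A nondegenerate fold, Hopf or period doubling point is a regular zero of equations that involve finitely many derivatives of the field or of its flow. By the implicit function theorem, the closure locates it to within a multiple of the bound (\ref{eq:field}) once that bound is small. The multiple depends on the bifurcation.

For time scale diversity, $f=\tau g$ with $|g|\le M_0$, we can take $\rho=k/(2C_\ell M_0)$ and $M=k/C_\ell$ as soon as $\rho\ge\tau_+$. Then
\[
\|V_\mu-V_{\mu_m}\|_{C^\ell}\le k\,h_m(2C_\ell M_0/k)^{2m}.
\]
The case $m=1$ is the averaged field of Ref.~\cite{blended}, with error $O(1/k)$. Two bodies give $O(k^{-3})$, and $m$ bodies give $O(k^{1-2m})$.

The construction also locates the Lyapunov exponents of a finite population on an ergodic attractor in this manifold. In the coordinates $(X,e_j)$ the linearized flow is block triangular. The $n$ exponents of $V_\mu$ exceed $-k/2$, and all others are at most $-k/2$. If the first $n$ have negative sum, the remaining ones do not enter the Kaplan--Yorke dimension. Their contribution, which Ref.~\cite{ddm} expected to be small, is then exactly zero.

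{\it Conclusions.} In a coherent population, the error of a closure with $m$ vector order parameters can be bounded, for all times and all sizes, through a single property of the parameter distribution, the number $h_m$. For time scale diversity the same number bounds from below the error of every continuous closure of that dimension. A system of $m$ weighted bodies is therefore optimal in its order of accuracy, and nonlinear order parameters cannot improve that order. The lower bound concerns the response to forcing. It is consistent with the exact equation $\dot X=V_\mu(X)$, which holds only for an unforced population after its transients.

Several questions remain. The constants $c$ and $8L_0$ in Eq.~(\ref{eq:main}) do not coincide, and we have proved the lower bound only for time scale diversity. Unbounded distributions are covered only through their finite samples. Finally, our error bounds assume uniform stability or strong coupling, which we have not verified at the moderate coupling of the R\"ossler cascade computed in Ref.~\cite{ddm}. Extending them to regimes that are stable only on average would bring the theory closer to the onset of incoherence.

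\end{document}
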